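# A short proof of the Du–Jin–Yang existence theorem for Poisson-type kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du, Jin and Yang proved that a critical, conformally invariant integral equation on the sphere has a positive Hölder continuous solution whenever the prescribed function $K>0$ is even and $\max K/\min K<2^{1/n}$. We give a short proof for the full range of parameters. The solution is obtained as a uniform subsequential limit of an explicit iteration started at a constant. Apart from elementary analysis, the only input is Chen's sharp inequality, which the original proof also uses.

## 1. Introduction

Let $n\ge2$ and $2-n<a<1$. Let $B$ be the open unit ball of $\mathbb R^n$, and let $\Sigma=\partial B$. Put
$$
p=\frac{2(n-1)}{n+a-2},\qquad q=\frac{2n}{n+a-2},\qquad\text{so that}\qquad p>2,\quad q-p=\frac p{n-1}.
$$
For $\eta\in\Sigma$ and $\xi\in B$, define the Poisson-type kernel
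$$
P(\eta,\xi)=c\,\frac{(1-|\xi|^2)^{1-a}}{|\xi-\eta|^{n-a}},
$$
where $c>0$ is a normalizing constant whose value will not matter. Set
$$
Tf(\xi)=\int_\Sigma P(\eta,\xi)f(\eta)\,d\eta,\qquad
T^*F(\eta)=\int_B P(\eta,\xi)F(\xi)\,d\xi .
$$
Given a positive function $K$ on $\Sigma$, we consider the equation
$$
K\,v^{p-1}=T^*\big((Tv)^{q-1}\big),\qquad v>0\quad\text{on }\Sigma. \tag{1}
$$
Here $p-1=\frac{n-a}{n+a-2}$ and $q-1=\frac{n-a+2}{n+a-2}$. A function $f$ is *even* if $f(-\eta)=f(\eta)$. We write $\overline K$ for the mean value of $K$ on $\Sigma$.

**Theorem.** *Let $K$ be positive, continuous and even, and suppose that*
$$
\overline K<2^{1/n}\min_\Sigma K. \tag{2}
$$
*Then (1) has a positive, continuous, even solution $v$. If $K\in C^\gamma(\Sigma)$ with $0<\gamma<1$, then $v\in C^\gamma(\Sigma)$.*

Since $\overline K\le\max K$, this contains the main theorem of Du, Jin and Yang [4, Theorem 1.1]: *if $K\in C^1(\Sigma)$ is positive and even and $\max K/\min K<2^{1/n}$, then (1) has a positive Hölder continuous solution.*

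### Previous work

Hang, Wang and Yan [6] found the norm of $T:L^p(\Sigma)\to L^q(B)$ for $a=0$. In [7] they showed that a Kazdan–Warner obstruction prevents (1) from being solvable for every $K$ in that case. Chen extended their inequality to all $a$.

**Chen's inequality** [3, Theorem 1]. *The operator $T:L^p(\Sigma)\to L^q(B)$ is bounded, and the constant functions attain its norm.*

Chen defines the operator by transferring the half-space kernel $x_n^{1-a}|x-y|^{a-n}$ to the ball. He uses a Möbius map $\phi$ and the weight $\omega^{(n+a-2)/2}$, where $\omega$ is the conformal factor of $\phi$. The identities $|\phi(x)-\phi(y)|^2=\omega(x)\omega(y)|x-y|^2$ and $1-|\phi(x)|^2=2x_n\omega(x)$ show that the resulting kernel is a constant multiple of $P$.

Xiong [12] solved (1) for $a=0$ and even $K$ under a global flatness condition. Du, Jin and Yang [4] then proved the theorem quoted above, and theirs is the only proof of it that I know. Besides Chen's inequality, it uses:

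- maximizers of subcritical problems, obtained from a compactness theorem for $T$;
- a regularity theorem for $L^p$ solutions, proved by bootstrapping and by an integrability lemma modelled on [6];
- a blow-up analysis on the half-space, in which the limit equation is identified using a Liouville theorem of Wang and Zhu for a degenerate elliptic equation.

Related problems on manifolds have been treated by concentration-compactness, followed by a separate regularity theory at the critical exponent [7, 9].

### What is new

The contribution is the proof, which needs none of the three ingredients above. It also uses no weak convergence and no concentration-compactness lemma. We iterate (1) at the critical exponent, so every iterate is automatically continuous. Two direct estimates show that the iterates are uniformly bounded, and the Arzelà–Ascoli theorem gives a solution.

The proof allows $K$ to be merely continuous. For $K\in C^1$, the replacement of $\max K$ by $\overline K$ is already implicit in [4].

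The individual devices have classical sources. The iteration and its monotonicity are Boyd's power method for $\ell^p$ operator norms [2]. Step 2 is an elementary form of the energy threshold principle of Aubin [1] and Lions [10], with antipodal symmetry playing the same role as in Moser [11] and Escobar–Schoen [5]. Step 3 splits a potential in the manner of Hedberg [8].

## 2. Normalization and kernel bounds

If $\lambda Kv^{p-1}=T^*((Tv)^{q-1})$ for some $\lambda>0$, then $\lambda^{-1/(q-p)}v$ solves (1). It therefore suffices to solve (1) up to a positive factor, and we may multiply $K$ and $c$ by positive constants. We do this so that
$$
\min_\Sigma K=1\qquad\text{and}\qquad \|T\|_{L^p\to L^q}=1 .
$$
Chen's inequality and its dual then read
$$
\|Tf\|_q\le\|f\|_p,\qquad \|T^*F\|_{p'}\le\|F\|_{q'}, \tag{3}
$$
with equality in the first for constant $f$. Here $p'$ and $q'$ are the conjugate exponents. Below, $C$ denotes constants depending only on $n$ and $a$.

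**Lemma.** *For bounded $f$ and $F$, and $0<\gamma<1$,*
$$
P(\eta,\xi)\le C|\xi-\eta|^{1-n}, \tag{4}
$$
$$
\|Tf\|_\infty\le C\|f\|_\infty,\qquad \|T^*F\|_{C^\gamma(\Sigma)}\le C_\gamma\|F\|_\infty. \tag{5}
$$

*Proof.* Let $t=1-|\xi|$. Then $1-|\xi|^2\le 2t\le2|\xi-\eta|$, which gives (4).

The set $\{\eta\in\Sigma:|\xi-\eta|<s\}$ has area at most $Cs^{n-1}$, and it is empty for $s\le t$. Since $a<1$, the layer-cake formula gives
$$
T1(\xi)\le Ct^{1-a}\int_t^\infty s^{a-n-1}s^{n-1}\,ds\le C .
$$
This proves the first bound in (5).

For $\eta,\zeta\in\Sigma$, let $d=\min\{|\xi-\eta|,|\xi-\zeta|\}$. By (4), and by the mean value theorem applied to $s\mapsto s^{a-n}$,
$$
|P(\eta,\xi)-P(\zeta,\xi)|\le Cd^{1-n}\min\Big\{1,\frac{|\eta-\zeta|}{d}\Big\}\le C|\eta-\zeta|^\gamma d^{1-n-\gamma}.
$$
Both $|\xi-\eta|^{1-n}$ and $d^{1-n-\gamma}$ have integrals over $B$ bounded independently of $\eta$ and $\zeta$. This proves the second bound. ∎

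## 3. Proof of the theorem

### Step 1. The iteration

Let $v_0$ be the positive constant with $\int_\Sigma Kv_0^p=1$. Given $v_k$, put $U_k=Tv_k$, and define the function $v_{k+1}>0$ and the number $\mu_k>0$ by
$$
\mu_kK\,v_{k+1}^{p-1}=T^*\big(U_k^{q-1}\big),\qquad \int_\Sigma Kv_{k+1}^p=1. \tag{6}
$$
By (5) and the relation $P(-\eta,-\xi)=P(\eta,\xi)>0$, every $v_k$ is continuous, even and positive. Since $K\ge1$, (3) and Hölder's inequality give
$$
\|U_k\|_q\le\|v_k\|_p\le1,\qquad \|v_k\|_1+\|U_k^{q-1}\|_1\le C. \tag{7}
$$

Let $E_k=\int_BU_k^q$. Integrate the equation in (6) against $v_k$ and against $v_{k+1}$. Hölder's inequality gives
$$
E_k=\mu_k\int_\Sigma Kv_{k+1}^{p-1}v_k\le\mu_k,\qquad
\mu_k=\int_BU_k^{q-1}U_{k+1}\le E_k^{1-1/q}E_{k+1}^{1/q}. \tag{8}
$$
Hence $E_k\le\mu_k\le E_{k+1}\le1$. So $E_k$ and $\mu_k$ converge to a common limit $\lambda\ge E_0$, and (6) yields
$$
E_0\,v_{k+1}^{p-1}\le T^*\big(U_k^{q-1}\big). \tag{9}
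$$
Finally, constants give equality in (3), so hypothesis (2) says exactly that
$$
E_0=\|v_0\|_p^q=\overline K^{\,-n/(n-1)}>2^{-1/(n-1)}. \tag{10}
$$

### Step 2. The iterates do not concentrate

For $\zeta\in\Sigma$, let $\Sigma_r(\zeta)$ and $B_r(\zeta)$ be the sets of points of $\Sigma$ and of $B$, respectively, at distance less than $r$ from $\zeta$. Define
$$
\alpha(r)=\sup_{k\ge0,\ \zeta\in\Sigma}\|v_k\|_{L^p(\Sigma_r(\zeta))},\qquad
\beta(r)=\sup_{k\ge0,\ \zeta\in\Sigma}\|U_k\|_{L^q(B_r(\zeta))}.
$$
These functions are bounded and nondecreasing. Let $\alpha_0$ and $\beta_0$ be their limits as $r\downarrow0$. We claim that $\alpha_0=\beta_0=0$.

The caps $\Sigma_1(\zeta)$ and $\Sigma_1(-\zeta)$ are disjoint, and $v_k$ is even with $\|v_k\|_p\le 1$. Therefore
$$
\alpha_0^p\le\tfrac12. \tag{11}
$$

Let $0<2r<R\le1$. Split the integrals defining $Tv_k$ and $T^*(U_k^{q-1})$ at distance $R$ from $\zeta$. At points within distance $r$ of $\zeta$, the far parts are at most $CR^{1-n}$, by (4) and (7). Together with (9), this gives
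$$
\begin{aligned}
U_k&\le T\big(v_k\mathbf 1_{\Sigma_R(\zeta)}\big)+CR^{1-n}&&\text{on }B_r(\zeta),\\
E_0\,v_{k+1}^{p-1}&\le T^*\big(U_k^{q-1}\mathbf 1_{B_R(\zeta)}\big)+CR^{1-n}&&\text{on }\Sigma_r(\zeta).
\end{aligned}
$$
For the initial term we have simply $E_0v_0^{p-1}\le C\le CR^{1-n}$.

Take the $L^q(B_r(\zeta))$ norm of the first line and the $L^{p'}(\Sigma_r(\zeta))$ norm of the second. Applying (3) and taking suprema, we obtain
$$
\begin{aligned}
\beta(r)&\le\alpha(R)+CR^{1-n}r^{n/q},\\
E_0\,\alpha(r)^{p-1}&\le\beta(R)^{q-1}+CR^{1-n}r^{(n-1)/p'}.
\end{aligned}
$$
Let $r\to0$, and then $R\to0$. The first inequality gives $\beta_0\le\alpha_0$. The second, with (11) and $q-p=p/(n-1)$, then gives
$$
E_0\,\alpha_0^{p-1}\le\alpha_0^{q-1}=(\alpha_0^p)^{1/(n-1)}\,\alpha_0^{p-1}\le2^{-1/(n-1)}\alpha_0^{p-1}.
$$
By (10), this forces $\alpha_0=0$. Hence $\beta_0=0$ as well.

### Step 3. The iterates are uniformly bounded

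Let $M_k=\max_\Sigma v_k$, and put
$$
\sigma=n-1-\frac nq=\frac{p-1}{q-p}>0 .
$$
Fix $\eta\in\Sigma$ and $\rho,R>0$. By (4) and (9),
$$
E_0\,v_{k+1}(\eta)^{p-1}\le C\int_B|\xi-\eta|^{1-n}\,U_k(\xi)^{q-1}\,d\xi .
$$
We bound the integral on three sets that cover $B$. The second set is empty if $\rho\ge R$.

- The set $|\xi-\eta|<\rho$ contributes at most $C\rho M_k^{q-1}$, since $U_k\le CM_k$ by (5).
- The set $\rho\le|\xi-\eta|<R$ contributes at most $C\rho^{-\sigma}\beta(R)^{q-1}$. This follows from Hölder's inequality, since the $L^q$ norm of $|x|^{1-n}$ on $\{x\in\mathbb R^n:|x|\ge\rho\}$ is $C\rho^{-\sigma}$.
- The set $|\xi-\eta|\ge R$ contributes at most $CR^{1-n}$, by (7).

Take $\rho=\varepsilon M_k^{p-q}$ with $\varepsilon>0$. Since $E_0>\frac12$, we obtain
$$
M_{k+1}^{p-1}\le C\big(\varepsilon+\varepsilon^{-\sigma}\beta(R)^{q-1}\big)M_k^{p-1}+CR^{1-n}.
$$
Choose $\varepsilon$ with $C\varepsilon\le\frac14$. By Step 2, we can then choose $R$ with $C\varepsilon^{-\sigma}\beta(R)^{q-1}\le\frac14$. Neither choice depends on $k$, so
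$$
M_{k+1}^{p-1}\le\tfrac12M_k^{p-1}+CR^{1-n}\qquad\text{for all }k. \tag{12}
$$
Hence $\sup_kM_k<\infty$.

### Step 4. Passing to the limit

By Step 3 and (5), the right-hand sides $T^*(U_k^{q-1})$ in (6) are bounded in $C^{1/2}(\Sigma)$. Since $\mu_k\to\lambda>0$, the Arzelà–Ascoli theorem shows that $(v_k)$ is precompact in $C(\Sigma)$.

Choose $k_j\to\infty$ such that $v_{k_j}\to v$ and $v_{k_j+1}\to w$ uniformly. Both limits are nonnegative and even. By (5), we may pass to the limit in (6) and in the first identity of (8). This gives
$$
\lambda Kw^{p-1}=T^*\big((Tv)^{q-1}\big),\qquad
\int_\Sigma Kv^p=\int_\Sigma Kw^p=\int_\Sigma Kw^{p-1}v=1 .
$$
By the equality case of Hölder's inequality, $w=v$. Thus
$$
\lambda Kv^{p-1}=T^*\big((Tv)^{q-1}\big).
$$
The right-hand side is strictly positive, because $P>0$ and $v\not\equiv0$. By (5), it belongs to $C^\gamma(\Sigma)$ for every $\gamma\in(0,1)$. Hence $v>0$, and $v\in C^\gamma(\Sigma)$ whenever $K\in C^\gamma(\Sigma)$. The function $\lambda^{-1/(q-p)}v$ solves (1). ∎

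## 4. A complement: maximizers

The proof of the theorem is complete. Du, Jin and Yang also prove an attainment criterion [4, Proposition 4.1], due to Xiong [12] for $a=0$. The same estimates recover it. We keep the normalization of Section 2.

**Proposition.** *Let $K$ be positive, continuous and even, and let*
$$
\Lambda=\sup\Big\{\int_B|Tf|^q:\ f\in L^p(\Sigma)\text{ even},\ \int_\Sigma K|f|^p=1\Big\}.
$$
*If $\Lambda>2^{-1/(n-1)}$, in particular if (2) holds, then $\Lambda$ is attained by a positive continuous function, a multiple of which solves (1).*

*Proof.* Section 3 applies to any positive, continuous, even starting function $v_0$ with $\int Kv_0^p=1$ and $E_0>2^{-1/(n-1)}$. The only change is that the bound for the initial term in Step 2 depends on $\max v_0$. By density and the inequality $|Tf|\le T|f|$, we can choose such starting functions with $E_0$ arbitrarily close to $\Lambda$.

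We thus obtain positive, continuous, even functions $u_k$ with
$$
\lambda_kKu_k^{p-1}=T^*\big((Tu_k)^{q-1}\big),\qquad \int_\Sigma Ku_k^p=1,\qquad \lambda_k=\int_B(Tu_k)^q\to\Lambda,
$$
and with $\inf_k\lambda_k>2^{-1/(n-1)}$.

Now repeat Steps 2 and 3 with both $v_k$ and $v_{k+1}$ replaced by $u_k$, and with $E_0$ replaced by $\inf_k\lambda_k$. There is no initial term to treat. Inequality (12) becomes
$$
(\max u_k)^{p-1}\le\tfrac12(\max u_k)^{p-1}+CR^{1-n},
$$
so the $u_k$ are uniformly bounded. As in Step 4, a subsequence converges uniformly to a positive function $u$ with $\Lambda Ku^{p-1}=T^*((Tu)^{q-1})$ and $\int Ku^p=1$. This function attains $\Lambda$. ∎
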